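\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Nonlinear Maxwell's Equations in Dispersive Kerr Media. Moving Vortex
Solutions with Finite Energy and Arbitrary Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the full vector Maxwell's equations, in a homogeneous isotropic
Kerr medium with dispersive magnetic permeability, have solitary waves which
are localized in all three directions and move without change of form. For the
lossless Drude permeability they exist for every speed $0<v<1$ and every
integer spin $m$. They are smooth, decay exponentially and have finite energy.
Smooth square integrable solutions of every spin exist for any dispersion law
which satisfies a nonresonance condition. As the amplitude tends to zero, the
envelopes approach vortex ground states of the Vector Nonlinear
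Schr\"odinger Equation (VNSE). For a saturable Drude medium, below an explicit
speed, we find exactly which nonresonant frequencies carry solutions of spin
$m$, with no restriction on the amplitude.
\end{abstract}

\section{Introduction}

Optical pulses which are self-trapped in space and time are usually described
by the 3D+1 Nonlinear Schr\"odinger Equation (NSE), from \cite{SIL} to the
recent study of vortex bullets in \cite{SAL}. Kovachev and Andersen \cite{KA}
took the polarization into account. They gave closed-form vortices with spin
$1$ for the VNSE, and with spin $1$ and $1/2$ for a Dirac system which they
associated with Maxwell's equations in a Kerr medium with magnetic dispersion.
These vortices were developed further in \cite{KOV}, where a finite energy is
assigned to them in dispersive media. Their radial factor $e^{i\alpha r}/r$,
however, is singular and is not square integrable, and they solve amplitude
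equations only.

The known existence theorems for Maxwell's equations themselves are of two
kinds. Travelling waves \cite{ST,MR,MS} and travelling breathers \cite{OR} are
periodic along the direction of propagation, so their total energy is
infinite. Standing waves localized in $\mathbb R^3$ are known when the
permittivity is not positive or the medium is inhomogeneous \cite{BDPR,MED}.
In a homogeneous transparent medium standing waves have been obtained in $L^p$
with $p>2$, but not with finite energy \cite{MA1,MA2}. We know of no existence
proof, for any spin, of a moving finite-energy solitary wave of Maxwell's
equations in a homogeneous Kerr medium.

In this paper we construct such waves for every integer spin, without the
paraxial or the slowly varying amplitude approximation. Theorem \ref{kerr}
treats Kerr media and Theorem \ref{sat} treats saturable media. The use of the
nonlinear polarization as a dual variable follows \cite{EW,MA2}. The splitting
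of the spectrum near a Schr\"odinger limit follows the water-wave paper
\cite{BGW}. The new difficulty is that the motion of the pulse makes the
problem quasilinear. We first recover compactness for saturable laws, and then
remove the saturation by a uniqueness argument.

\section{Vector NSE}

We write $x=(x_1,x_2,z)$ and use cylindrical coordinates $(\rho,\varphi,z)$.
Fields take values in $\mathbb C^3$, with the real scalar products
$(u,u')=\Re(u\cdot\overline{u'})$ and $\langle u,u'\rangle=\int(u,u')\,dx$. The
norm of $L^p(\mathbb R^3)$ is $\|\cdot\|_p$, the Sobolev spaces are $H^s$, the
Fourier transform is unitary, and $c,C$ denote positive constants.

Let $R_\theta$ be the rotation about the $z$ axis. A field has {\it spin}
$m\in\mathbb Z$ if
\begin{equation}\label{spin}
U(R_\theta x)=e^{im\theta}R_\theta U(x)\quad\mbox{for all }\theta .
\end{equation}
Equivalently $J_zU=mU$, where $J_z=-i\partial_\varphi+ie_z\times$ is the full
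angular momentum. In the circular basis $e_\pm=(e_1\pm ie_2)/\sqrt2$ such a
field is
\begin{equation}\label{comp}
U=a_+e^{i(m-1)\varphi}e_++a_-e^{i(m+1)\varphi}e_-+a_ze^{im\varphi}e_z ,
\end{equation}
with coefficients depending on $\rho$ and $z$.

We shall twice use the following standard consequence of the symmetry
(compare \cite{LI}).

\medskip\noindent
{\bf (T)} {\it Let $u_n$ have spin $m$, be bounded in $L^2$ and be uniformly
equicontinuous. If $|u_n(y_n)|\ge c$, then the distance of $y_n$ from the $z$
axis is bounded.}

\medskip\noindent
Indeed, $|u_n|\ge c/2$ on a torus of fixed cross-section through $y_n$, and the
volume of this torus must stay bounded.

The stationary VNSE for a transverse amplitude is
\begin{equation}\label{vnse}
\mathcal LU=|U|^2U,\qquad U_z=0,\qquad
\mathcal L=g^{-1}\left(-\Delta_\perp-b\,\partial_z^2+2k_0\right),
\end{equation}
where $g,b,k_0>0$. Put
\begin{equation}\label{sm}
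s_m=\inf\left\{\langle\mathcal LU,U\rangle:\ U\in H^1\mbox{ has spin }m,\
U_z=0,\ \|U\|_4=1\right\}.
\end{equation}
The Sobolev inequality gives $s_m>0$. A nonzero $H^1$ solution of (\ref{vnse})
with spin $m$ satisfies
$\|U\|_4^4=\langle\mathcal LU,U\rangle\ge s_m\|U\|_4^2$, that is,
$\|U\|_4^4\ge s_m^2$. We call it a {\it ground state} if equality holds.

To find the polarization of a ground state with $m\ge1$, we write
\[
g\langle\mathcal LU,U\rangle=\sum_\pm\int|\partial_\rho a_\pm|^2
+b|\partial_za_\pm|^2+\Big(2k_0+\frac{(m\mp1)^2}{\rho^2}\Big)|a_\pm|^2\,dx .
\]
Replacing $(a_+,a_-)$ by $(|U|,0)$ preserves $\|U\|_4$ and does not increase
the derivative terms. It strictly lowers the last term unless $a_-=0$. Hence
$a_-=0$, and the new field is also a minimizer and a solution. The strong
maximum principle gives $|a_+|>0$ for $\rho>0$. Equality in the derivative
terms then forces the phase of $a_+$ to be constant. Thus, up to a constant
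phase,
\begin{equation}\label{ground}
U=\Phi(\rho,z)\,e^{i(m-1)\varphi}e_+,\qquad\Phi>0\ \mbox{ for }\rho>0 .
\end{equation}
This is a circularly polarized vortex of topological charge $m-1$. Complex
conjugation gives the ground states of spin $-m$.

\section{Nonlinear Maxwell's Equations}

In units where the vacuum speed of light is one, the Nonlinear Maxwell's
Equations (NME) for complex fields are
\begin{equation}\label{nme}
\nabla\times E=-\partial_tB,\qquad\nabla\times H=\partial_tD,\qquad
\nabla\cdot D=\nabla\cdot H=0,
\end{equation}
\begin{equation}\label{mat}
D=\varepsilon(i\partial_t)E+P,\qquad B=\mu(i\partial_t)H,\qquad
P=f(E)=\chi(|E|^2)E .
\end{equation}
The Kerr law is $\chi(s)=s$. As in \cite{KA}, it is the cycle-averaged law,
with no third harmonic. The functions $\varepsilon,\mu$ are real and
measurable, and we assume
\begin{equation}\label{n1}
|\varepsilon(\omega)|\ge c_0>0,\qquad\omega^2|\mu(\omega)|\le C_0(1+\omega^2)
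\qquad(\omega\ne0).
\end{equation}
We put $k^2(\omega)=\omega^2\varepsilon(\omega)\mu(\omega)$. This quantity may
be negative.

Our main example is the lossless {\it magnetic Drude medium}
\begin{equation}\label{drude}
\varepsilon=1,\qquad\mu=1-\omega^{-2},\qquad k^2=\omega^2-1 .
\end{equation}
This permeability is a standard model for metamaterials \cite{ZH}. The medium
is causal and passive. With the magnetization current $W$, the evolution
equations are the local system
\begin{equation}\label{local}
\partial_t\big(E+f(E)\big)=\nabla\times H,\qquad
\partial_tH+W=-\nabla\times E,\qquad\partial_tW=H .
\end{equation}

We look for solutions in which every field is $e^{-i\Omega t}$ times a profile
depending on $x-vte_z$, with $v>0$. Profiles are denoted by the same letters
as the fields. The Fourier mode $e^{i\xi\cdot x}$ of a profile has the
frequency
\begin{equation}
\omega=\Omega+v\xi_z ,
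\end{equation}
and for square integrable profiles the NME mean that, for almost every $\xi$,
\begin{equation}\label{four}
\xi\times\hat E=\omega\mu\hat H,\quad\xi\times\hat H=-\omega\hat D,\quad
\xi\cdot\hat D=\xi\cdot\hat H=0,\quad\hat D=\varepsilon\hat E+\hat P .
\end{equation}
Suppose that the pulse is in resonance with no linear wave:
\begin{equation}\label{q}
q(\xi):=|\xi|^2-k^2(\Omega+v\xi_z)\ge c(1+|\xi|^2).
\end{equation}
Let $\Pi_L=\xi\xi^T/|\xi|^2$ and $\Pi_T=1-\Pi_L$. From (\ref{four}) we obtain
$q\Pi_T\hat E=\omega^2\mu\Pi_T\hat P$ and
$\varepsilon\Pi_L\hat E=-\Pi_L\hat P$. Therefore
\begin{equation}\label{main}
E=Kf(E),\qquad K(\xi)=\frac{\omega^2\mu}{q}\,\Pi_T-\frac1\varepsilon\,\Pi_L ,
\end{equation}
where a Fourier multiplier and its symbol are denoted by the same letter.

Conversely, let $E$ solve (\ref{main}) with $P=f(E)\in H^s$, $s\ge0$, and put
\begin{equation}\label{rec}
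\hat W=\frac{i\xi\times\hat P}{q},\qquad\hat H=-i\omega\hat W,\qquad
\hat D=i\xi\times\hat W .
\end{equation}
Then $\hat D=|\xi|^2q^{-1}\Pi_T\hat P=\varepsilon\hat E+\hat P$, and the other
equations in (\ref{four}) follow by substitution. By (\ref{n1}) and (\ref{q})
we have $E,D,H\in H^s$ and $W\in H^{s+1}$. So the single equation (\ref{main})
is equivalent to the NME for these waves.

\section{Dual representation of NME}

The operator $K$ gains no derivatives. In this section we solve (\ref{main})
for a {\it saturable} law. By this we mean that $\chi\in C^1[0,\infty)$,
$\chi(0)=0$, $\chi'>0$ on $[0,\infty)$, and
\begin{equation}\label{S}
\Lambda:=\sup_{s\ge0}\big(\chi+2s\chi'\big)<\infty,\qquad
\int_0^\infty s\chi'(s)\,ds=\infty .
\end{equation}
Then $\chi$ has a limit $\chi_\infty\le\Lambda$ at infinity. The usual law
$\chi=s/(1+s/\chi_\infty)$ is of this type, with $\Lambda=9\chi_\infty/8$.

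We allow $K(\xi)$ to be any bounded measurable real symmetric matrix with
$K(R_\theta\xi)=R_\theta K(\xi)R_\theta^{-1}$, such that
\begin{equation}\label{K}
K(\xi)\le\kappa\ \mbox{ for all large }|\xi|,\qquad0\le\kappa<1/\Lambda .
\end{equation}
Such an operator preserves the spin. Choosing a radial Schwartz function
$\phi$ whose Fourier transform is large on a large ball, we have
\begin{equation}\label{gard}
\langle KP,P\rangle\le\kappa\|P\|_2^2+\|\phi*P\|_2^2\qquad(P\in L^2).
\end{equation}

The map $f$ is a homeomorphism of $\mathbb C^3$. It is the gradient of the
strictly convex function $F(E)=\frac12\int_0^{|E|^2}\chi\,ds$, whose Hessian
lies between $0$ and $\Lambda$. Hence $f$ is $\Lambda$-Lipschitz and
\begin{equation}\label{mono}
\big(f(E)-f(E'),E-E'\big)\ge\Lambda^{-1}|f(E)-f(E')|^2 .
\end{equation}
Let $G(P)=(E,P)-F(E)$, with $P=f(E)$, be the Legendre transform, so that
$\nabla G=f^{-1}$. Both $G(P)$ and $(E,P)$ are comparable to
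$|P|^{4/3}+|P|^2$, and
\begin{equation}\label{G}
(E,P)\ge\frac{|P|^2}{\chi_\infty},\qquad G(P)\ge\frac{|P|^2}{2\chi_\infty},
\qquad\lim_{|P|\to\infty}\frac{G(P)}{|P|^2}=\frac1{2\chi_\infty}.
\end{equation}
We also need the function
\begin{equation}\label{h}
h(E)=G(P)-\tfrac12(E,P)=\tfrac12(E,P)-F(E)
=\tfrac12\int_0^{|E|^2}s\chi'(s)\,ds .
\end{equation}
It increases to infinity with $|E|$ and is comparable to $|E|^4$ on bounded
sets.

Let $X$ be the space of fields of spin $m$ in $L^{4/3}\cap L^2$. On $X$ we
consider the $C^1$ functional
\begin{equation}\label{I}
I(P)=\int G(P)\,dx-\tfrac12\langle KP,P\rangle ,
\end{equation}
and we suppose that $I(P_0)<0$ for some $P_0\in X$.

\medskip\noindent{\it Approximate solutions.}
By (\ref{gard}), (\ref{G}) and Young's inequality,
\[
I(P)\ge(1-\kappa\chi_\infty)\int G(P)\,dx-C\|P\|_{4/3}^2 .
\]
So $I(P)\ge c\|P\|_X^2$ in a small ball, and $P_0$ lies outside this ball. For
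a $C^1$ functional with this geometry, the mountain pass theorem in Cerami's
form \cite{EK} gives a sequence $P_n\in X$ such that
\[
I(P_n)\to\ell,\qquad(1+\|P_n\|_X)\|I'(P_n)\|_{X^*}\to0,\qquad
0<\ell\le\max_{0\le t\le1}I(tP_0).
\]
Put $E_n=f^{-1}(P_n)$. Evaluating $I(P_n)-\frac12I'(P_n)P_n$ and $I'(P_n)P_n$,
and using (\ref{gard}) and (\ref{G}), we find
\begin{equation}\label{cer}
\int h(E_n)\,dx\to\ell,\qquad
(1-\kappa\chi_\infty)\langle E_n,P_n\rangle\le\|\phi*P_n\|_2^2+o(1).
\end{equation}

\medskip\noindent{\it Boundedness.}
Let $Z_n=\{|E_n|>\tau\}$. By (\ref{cer}), the measure $|Z_n|$ tends to zero as
$\tau\to\infty$, uniformly in $n$. Outside $Z_n$ we have
$|P_n|^2\le C_\tau h(E_n)$. Therefore
\[
\|\phi*P_n\|_2\le\|\phi\|_1\|P_n\|_{L^2(Z_n^c)}+\|\phi\|_2\|P_n\|_{L^1(Z_n)}
\le C_\tau+C|Z_n|^{1/2}\|P_n\|_2 .
\]
Since $\|P_n\|_2^2\le\chi_\infty\langle E_n,P_n\rangle$, the last term can be
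absorbed in (\ref{cer}) when $\tau$ is large. Thus $\langle E_n,P_n\rangle$ is
bounded, and $P_n$ is bounded in $X$.

\medskip\noindent{\it A nonzero limit.}
We have $(E,P)\ge2h(E)$, so (\ref{cer}) shows that $u_n=\phi*P_n$ satisfies
$\|u_n\|_2\ge c$ for large $n$. The $u_n$ are bounded in $L^{4/3}\cap L^2$ and
are uniformly Lipschitz. From
$\|u_n\|_2^2\le\|u_n\|_{4/3}^{4/3}\|u_n\|_\infty^{2/3}$ we get points $y_n$
with $|u_n(y_n)|\ge c$. By (T), after shifts along the $z$ axis and passage to
a subsequence, $y_n\to y_*$ and $P_n\rightharpoonup P$ in $X$. Then
$|\phi*P(y_*)|\ge c$, so $P\ne0$.

\medskip\noindent{\it Compactness.}
The residual $r_n=E_n-KP_n$ has spin $m$. Hence $\langle r_n,u\rangle$ does not
change when $u(x)$ is replaced by the mean of
$e^{-im\theta}R_\theta^{-1}u(R_\theta x)$ over $\theta$. This mean lies in $X$
and has no larger norm. So $r_n\to0$ in the dual of the whole space
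$L^{4/3}\cap L^2$.

Let $\delta_yu=u(\cdot+y)-u$. By (\ref{mono}) and (\ref{gard}), uniformly in
$y\in\mathbb R^3$,
\begin{align*}
\Lambda^{-1}\|\delta_yP_n\|_2^2&\le\langle\delta_yE_n,\delta_yP_n\rangle
=\langle K\delta_yP_n,\delta_yP_n\rangle+o(1)\\
&\le\kappa\|\delta_yP_n\|_2^2+C|y|^2+o(1).
\end{align*}
Because $\kappa<1/\Lambda$, we obtain
\begin{equation}\label{shift}
\|\delta_yP_n\|_2^2\le C|y|^2+o(1).
\end{equation}
By the Kolmogorov--Riesz criterion, a subsequence converges to $P$ in
$L^2_{\rm loc}$ and almost everywhere. Then $E_n\to E=f^{-1}(P)$ in
$L^2_{\rm loc}$, while $KP_n\rightharpoonup KP$ in $L^2$. Hence $E=KP$. In the
limit (\ref{shift}) gives $P\in H^1$, and so $E\in H^1$. Applying Fatou's lemma
to (\ref{cer}), we arrive at the following statement.

\begin{lemma}\label{dual}
Let $\chi$ be saturable and let $K$ be as in (\ref{K}). If $P_0\in X$ and
$I(P_0)<0$, then $E=Kf(E)$ has a nonzero solution $E\in H^1$ of spin $m$ with
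$\int h(E)\,dx\le\max_{0\le t\le1}I(tP_0)$.
\end{lemma}

\section{Vortex solutions with spin $m$ in Kerr media}

Now let $f(E)=|E|^2E$. We choose a carrier frequency $\omega_0>0$ near which
$\varepsilon$ and $\mu$ are positive and $C^2$, with $k_0=k(\omega_0)>0$ and
group velocity $v=1/k'(\omega_0)>0$. The {\it nonresonance condition} is
\begin{equation}\label{n2}
d(s):=(k_0+s)^2-k^2(\omega_0+vs)\ge c_0s^2\qquad(s\in\mathbb R).
\end{equation}
Taylor's formula gives $d(s)=bs^2+o(s^2)$. The constants in (\ref{vnse}) will be
\[
b=-k_0k''(\omega_0)v^2>0,\qquad g=\omega_0^2\mu(\omega_0).
\]
In the medium (\ref{drude}) every $v\in(0,1)$ is allowed. Indeed, for
$\omega_0=(1-v^2)^{-1/2}$ we have $k_0=v\omega_0$ and $d(s)=(1-v^2)s^2$
exactly.

For small $\eta>0$ we represent the electric field as
\begin{equation}\label{ansatz}
E(x,t)=\eta\,U\big(\eta(x-vte_z)\big)\,e^{i(k_0+\eta^2)z-i\omega_0t}.
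\end{equation}
This is only a change of variables, with $\Omega=\omega_0-v(k_0+\eta^2)$. If
$\zeta$ is the Fourier variable of $U$, then $\xi=(k_0+\eta^2)e_z+\eta\zeta$
and $\omega=\omega_0+v\eta\zeta_z$. By (\ref{n2}),
\[
\eta^{-2}q=|\zeta_\perp|^2+\eta^{-2}d(\eta\zeta_z)+2k_0+2\eta\zeta_z+\eta^2
\ge c(1+|\zeta|^2)
\]
for small $\eta$, so (\ref{q}) holds. Equation (\ref{main}) becomes
\begin{equation}\label{scaled}
U=M_\eta\big(|U|^2U\big),\qquad M_\eta(\zeta)=\eta^2K(\xi).
\end{equation}
As $\eta\to0$, the symbol $M_\eta$ converges pointwise to that of
$M_0=\mathcal L^{-1}\Pi_\perp$, where $\Pi_\perp$ removes the $z$ component.
By (\ref{n1}), $|M_\eta|\le C\big((1+|\zeta|^2)^{-1}+\eta^2\big)$. Splitting
at $|\zeta|=1/\eta$, we get
\begin{equation}\label{split}
M_\eta=M'+M'',\qquad|M'|\le\frac{C}{1+|\zeta|^2},\qquad|M''|\le C\eta^2 .
\end{equation}
Here and below, except in the discussion of decay, the constants do not depend
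on $\eta$.

\medskip\noindent{\it An auxiliary saturable law.}
Put $T=\eta^{-1/2}$ and
\[
\chi_T(s)=s\quad(s\le T^2),\qquad\chi_T(s)=2T^2-T^4/s\quad(s\ge T^2).
\]
This law is saturable, with $\chi_\infty=2T^2$, $\Lambda=3T^2$ and
$\chi_T(s)\le s$. Denote its functions $f,h$ by $f_T,h_T$. Then
$h_T(U)=|U|^4/4$ for $|U|\le T$. Since $\eta^2T^2=\eta$, the symbol $M_\eta$
satisfies (\ref{K}) for small $\eta$. Let $I_\eta$ be the functional (\ref{I})
for $\chi_T$ and $M_\eta$, and put
\[
\nu_\eta=\inf\Big\{\max_{0\le t\le1}I_\eta(tP_0):\ P_0\in X,\
I_\eta(P_0)<0\Big\}.
\]

Fix $s>s_m$. By density there is a transverse $V\in C_c^\infty$ of spin $m$
with $\|V\|_4=1$ and $\langle\mathcal LV,V\rangle<s$. For $Q=|V|^2V$ the
Cauchy--Schwarz inequality gives
\[
1=\langle Q,V\rangle^2\le\langle M_0Q,Q\rangle\langle\mathcal LV,V\rangle .
\]
Hence $\langle M_\eta Q,Q\rangle\ge1/s$ for small $\eta$. For small $\eta$ and
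$0\le t\le(2s)^{3/2}$ we also have $|tQ|\le T^3$, and therefore
\[
I_\eta(tQ)\le\frac34t^{4/3}-\frac{t^2}{2s}.
\]
The right side has the maximum $s^2/4$ and is negative at $t=(2s)^{3/2}$. So
$\limsup\nu_\eta\le s_m^2/4$. Lemma \ref{dual} now gives, for every small
$\eta$, a nonzero field $U=U_\eta\in H^1$ of spin $m$ with
\begin{equation}\label{level}
U=M_\eta P,\qquad P=f_T(U),\qquad
\int h_T(U)\,dx\le\nu_\eta+\eta\le\frac{s_m^2}4+o(1).
\end{equation}

\medskip\noindent{\it Uniform bounds.}
Let $Z=\{|U|>T\}$. By (\ref{level}), $|Z|\le CT^{-4}$ and
$\|P\|_{L^{4/3}(Z^c)}\le C$. Both $L^{4/3}$ and $L^{6/5}$ embed in $H^{-1}$,
so
\begin{equation}\label{hm1}
\|P\|_{H^{-1}}\le C+C|Z|^{1/3}\|P\|_2\le C+CT^{-4/3}\|P\|_2 .
\end{equation}
By (\ref{G}), (\ref{split}) and (\ref{hm1}),
\[
\frac{\|P\|_2^2}{2T^2}\le\langle M_\eta P,P\rangle
\le C\|P\|_{H^{-1}}^2+C\eta^2\|P\|_2^2\le C+CT^{-8/3}\|P\|_2^2 .
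\]
For small $\eta$ this yields $\|P\|_2\le CT$, and then $\|P\|_{H^{-1}}\le C$
by (\ref{hm1}). The Lipschitz bound for $f_T$ gives
\[
\|U\|_{H^1}\le C\|P\|_{H^{-1}}+C\eta^2\|P\|_{H^1}\le C+C\eta\|U\|_{H^1}.
\]
Thus $\|U\|_{H^1}\le C$ and $\|P\|_2\le\|U\|_6^3\le C$. Consequently $Y=M'P$
satisfies $\|Y\|_{H^2}\le C_1$, with $C_1$ independent of $\eta$.

\medskip\noindent{\it Removal of the saturation.}
The space $H^2$ is an algebra embedded in $L^\infty$. For small $\eta$ the map
$V\mapsto Y+M''(|V|^2V)$ is therefore a contraction of the ball
$\|V\|_{H^2}\le2C_1$. Its fixed point $V$ satisfies $\|V\|_\infty\le C<T$. So
$V$ is also a fixed point of the map
\[
V\mapsto Y+M''f_T(V).
\]
This second map is a contraction of all of $L^2$, with constant
$C\eta^2T^2=C\eta$, and $U$ is a fixed point of it. Hence $U=V$. The field $U$
never reaches the saturation level, and it solves the Kerr equation
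(\ref{scaled}). That equation gives $\|U\|_2\le C\|U\|_\infty^2\|U\|_2$.
Altogether,
\begin{equation}\label{bounds}
\|U_\eta\|_{H^2}\le C,\qquad\|U_\eta\|_\infty\ge c,\qquad
\limsup_{\eta\to0}\|U_\eta\|_4^4\le s_m^2 .
\end{equation}

\medskip\noindent{\it Smoothness.}
Suppose $U\in H^n$ with $n\ge2$, and let $u=\delta_yU$. Then $\delta_yP=Au$,
where the real-linear map $A$ is quadratic in $U$ and $U(\cdot+y)$. We have
$\|A\|_\infty\le C$, $\|A\|_{H^n}\le C_n$, and $u=\delta_yY+M''(Au)$ with
$Y\in H^{n+2}$.

Apply $\partial^\alpha$ with $|\alpha|=n$. We estimate the product
$\partial^\beta A\,\partial^{\alpha-\beta}u$ in $L^6\times L^3$ for
$0<|\beta|<n$, and in $L^2\times L^\infty$ for $\beta=\alpha$. The result is
\[
\|\partial^\alpha u\|_2\le C_n|y|+C\eta^2\|\partial^\alpha u\|_2
+C_n\|u\|_{H^{n-1/4}},
\]
where $C$ does not depend on $n$. We absorb the middle term, interpolate the
last one between $H^n$ and $L^2$, and use $\|u\|_2\le C|y|$. This gives
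$\|u\|_{H^n}\le C_n|y|$, so $U\in H^{n+1}$. By induction $U$ belongs to every
$H^n$, with no further restriction on $\eta$.

\medskip\noindent{\it The VNSE limit.}
Take any sequence $\eta\to0$. By (\ref{bounds}) and (T), after shifts along the
$z$ axis, a subsequence of $U_\eta$ converges weakly in $H^2$ and locally
uniformly to some $U_0\ne0$. The symmetric operators $M_\eta$ converge
strongly to $M_0$ on $L^2$. Hence $U_0=M_0Q_0$ with $Q_0=|U_0|^2U_0$, which is
equation (\ref{vnse}).

It follows that $\|U_0\|_4^4\ge s_m^2$. By (\ref{bounds}), $U_0$ is a ground
state and $U_\eta\to U_0$ in $L^4$. The $L^\infty$ bound gives convergence in
$L^6$, so $P=|U_\eta|^2U_\eta\to Q_0$ in $L^2$. Finally,
\[
U_\eta-U_0=M'(P-Q_0)+(M'-M_0)Q_0+M''P .
\]
By (\ref{split}) and dominated convergence, each term tends to zero in $H^2$.

\medskip\noindent{\it Decay in the Drude medium.}
We fix $\eta$ and return to the profile $E$. For the medium (\ref{drude}),
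$K=q^{-1}(|\xi|^2-\xi\xi^T)-1$, where $q$ is a quadratic polynomial satisfying
(\ref{q}). So $K$ is bounded and holomorphic in a neighbourhood of a tube
$|\Im\xi|\le2\sigma$, with $\sigma>0$. By shifting the contour, $K$ is bounded
in each norm $\|e^{p\cdot x}u\|_2$ with $|p|\le2\sigma$.

Write $|E|^2=\chi_{\rm in}+\chi_{\rm out}$, where $\chi_{\rm in}$ has compact
support and $\|\chi_{\rm out}\|_\infty$ is small. The series
\[
E=\sum_{j\ge0}(K\chi_{\rm out})^jK(\chi_{\rm in}E)
\]
converges in all these norms. Hence $e^{\sigma|x|}E\in L^2$. The symbols in
(\ref{rec}) are bounded in the same tube, so the same holds for $D$, $H$ and
$W$. As the profiles have bounded gradients, they also decay exponentially
pointwise. We have proved our main result.

\begin{theorem}\label{kerr}
Assume (\ref{n1}) and (\ref{n2}), and let $m\in\mathbb Z$. For every
sufficiently small $\eta>0$, the NME (\ref{nme})--(\ref{mat}) with $P=|E|^2E$
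have a nonzero solution (\ref{ansatz}) of spin $m$, moving with the group
velocity $v$. The profiles of $E,D,H,W$ belong to every space $H^n$. Every
sequence $\eta\to0$ has a subsequence along which the envelopes $U_\eta$,
shifted along the $z$ axis, converge in $H^2$ to a ground state of spin $m$ of
the VNSE (\ref{vnse}).

In the magnetic Drude medium (\ref{drude}) this holds for every speed $0<v<1$,
and the profiles decay exponentially.
\end{theorem}

For $|m|\ge2$, (\ref{comp}) shows that the whole field vanishes on the $z$
axis. By (\ref{ground}) and the uniform convergence, one circular component
dominates for small $\eta$, and its phase winds $|m|-1$ times around this
vortex line.

The proof used only (\ref{split}), the symmetry and the pointwise limit of
$M_\eta$. This gives two variants of the first part of the theorem.

(i) For $m=0$ one may work with azimuthal fields $a(\rho,z)e_\varphi$ and take
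the infimum (\ref{sm}) over them. They are the fields with
$U(Rx)=\det(R)RU(x)$ for $R\in O(2)$, so the averaging step is unchanged. They
are divergence free, so $K$ may be replaced by the scalar $\omega^2\mu/q$, and
the condition on $\varepsilon$ in (\ref{n1}) is not needed. This covers the
plasma law $\varepsilon=1-\omega^{-2}$, $\mu=1$, for every $0<v<1$.

(ii) Suppose the Kerr polarization is retained only for frequencies in an
interval around $\omega_0$. Then $K$ is multiplied by the indicator function of
this interval, and (\ref{n1}), (\ref{n2}) are needed only there. For a short
interval they hold in every transparent medium with $k'(\omega_0)>0$ and
anomalous dispersion $k''(\omega_0)<0$.

\section{Vortex solutions with spin $m$ in saturable media}

We now take the medium (\ref{drude}) with a fixed saturable law, and assume
\begin{equation}\label{range}
v^2(1+\Lambda)<1,\qquad0<\Omega<\sqrt{1-v^2}.
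\end{equation}
Completing the square gives
\[
q=|\xi_\perp|^2+(1-v^2)\Big(\xi_z-\frac{\Omega v}{1-v^2}\Big)^2
+1-\frac{\Omega^2}{1-v^2}.
\]
So the frequencies in (\ref{range}) are exactly the positive ones for which
(\ref{q}) holds. The eigenvalues of $K$ are $-1$ on longitudinal vectors and
\[
\lambda(\xi)=\frac{\omega^2-1}{q}=\frac{|\xi|^2}{q}-1
\]
on transverse vectors. We have
$\limsup_{|\xi|\to\infty}\lambda=v^2/(1-v^2)<1/\Lambda$, which gives (\ref{K}).

Put $a=(1-\Omega^2-v^2)/v^2>0$. The identity
\[
q-a(\omega^2-1)=|\xi_\perp|^2+\Big(\Omega\xi_z-\frac{1-\Omega^2}{v}\Big)^2
\]
shows that $\max\lambda=1/a$.

Suppose $a<\chi_\infty$. Then the open, rotation invariant set
$\{\lambda>1/\chi_\infty\}$ is not empty. Choose a nonzero rotation invariant
$\psi\in C_c^\infty$ supported in it, and define $Q\in X$ by
\[
\hat Q=\psi(\xi)\,(\xi_1\pm i\xi_2)^{|m|}\,e_z\times\xi ,
\]
where the sign is that of $m$. By (\ref{G}) and dominated convergence,
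\[
\lim_{t\to\infty}t^{-2}I(tQ)
=\frac12\int\Big(\frac1{\chi_\infty}-\lambda\Big)|\hat Q|^2\,d\xi<0 .
\]
Lemma \ref{dual} and (\ref{rec}) give a solution of the NME.

Conversely, every nonzero solution with square integrable profiles satisfies
(\ref{main}). Hence
\[
\int_{E\ne0}\frac{|P|^2}{\chi(|E|^2)}\,dx=\langle KP,P\rangle
\le\frac1a\|P\|_2^2 .
\]
So $\chi(|E|^2)\ge a$ on a set of positive measure, and this forces
$a<\chi_\infty$. We have obtained the following criterion.

\begin{theorem}\label{sat}
Let $\chi$ be saturable, let $v>0$ and $\Omega$ satisfy (\ref{range}), and let
$m\in\mathbb Z$. The NME in the medium (\ref{drude}) have a nonzero travelling
solution of speed $v$, frequency $\Omega$ and spin $m$, with square integrable
profiles, if and only if
\[
\Omega^2>1-v^2(1+\chi_\infty).
\]
In that case there is one with $E,D,H\in H^1$ and $W\in H^2$. Every nonzero
solution satisfies ${\rm ess\,sup}\,\chi(|E|^2)\ge(1-\Omega^2-v^2)/v^2$. In
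particular, the peak amplitude tends to infinity as $\Omega$ decreases to the
threshold.
\end{theorem}

\section{Hamiltonian representation: first integrals and angular momentum}

It remains to check that the solutions in the Drude medium have finite energy
and carry angular momentum. By (\ref{rec}) they satisfy $D=\nabla\times W$ and
$H=\partial_tW$. Let $w(D)=(E,D)-\frac12|E|^2-F(E)$, where $D=E+f(E)$. Then
$\nabla w(D)=E$ and $0\le w\le|D|^2/2$. The system (\ref{local}) becomes
\begin{equation}\label{kg}
\partial_t^2W+W+\nabla\times\big[(\nabla w)(\nabla\times W)\big]=0 .
\end{equation}
Its Hamiltonian is the energy
\[
\mathcal H=\int\Big(\tfrac12|H|^2+\tfrac12|W|^2+w(D)\Big)dx ,
\]
which is finite for the solutions of both theorems. Phase and rotation
invariance give two more first integrals, the wave action and the angular
momentum:
\[
\mathcal N=\langle i\partial_tW,W\rangle,\qquad
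\mathcal M=\langle i\partial_tW,J_zW\rangle .
\]
For our solutions $\mathcal N=\int\omega|\hat W|^2d\xi$ and
$\mathcal M=m\mathcal N$.

The profile $W$ is a critical point of
$S(W)=\int w(\nabla\times W)\,dx+\frac12\int(1-\omega^2)|\hat W|^2d\xi$. On the
family $W_\tau(x)=\tau^{1/2}W(\tau x)$ this action equals
\[
\tau^{-3}\int w(\tau^{3/2}D)\,dx
+\frac12\int\Big(\tau^{-2}-(\Omega/\tau+v\xi_z)^2\Big)|\hat W|^2d\xi .
\]
Its derivative at $\tau=1$ vanishes. To justify this Pohozaev identity, one
multiplies the profile equation by $\psi(x/R)(x\cdot\nabla W+W/2)$, with a
cutoff $\psi$, and integrates by parts. This is allowed because $W\in H^2$.
The cutoff errors are bounded by $C\int_{|x|>R}(|W|^2+|\nabla W|^2)\,dx$ and
tend to zero. Since $w(D)-\frac12(E,D)=h(E)$, the identity reads
\begin{equation}
\Omega\,\mathcal N=\|W\|_2^2+3\int h(E)\,dx>0 .
\end{equation}
Thus $\mathcal N>0$, and each solution carries exactly $m$ units of angular
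momentum per unit of wave action.

\section{Conclusion}

We have obtained moving three-dimensional vortices as solutions of the full
Maxwell system in a homogeneous Kerr medium with magnetic dispersion. In
contrast with the vortices of \cite{KA}, they are smooth and square integrable
and exist for every integer spin, although they are not given in closed form.
In the Drude medium they exist at every speed below that of light and are
exponentially localized. The VNSE describes their small-amplitude limit. With
saturation, Theorem \ref{sat} gives finite-energy vortices of arbitrarily
large amplitude, down to a sharp frequency threshold.

Conditions (\ref{n1}) and (\ref{n2}) are a real restriction on the medium. They
fail if $\varepsilon$ has a zero or $\mu$ has a pole at a nonzero frequency.
For such media we have proved only the variants (i) and (ii) above. In the
Drude medium $B$ enters only through $\partial_tB$. We do not exclude a static
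magnetization behind the pulse, which does not contribute to $\mathcal H$. The
stability of the vortices and the effect of third harmonic generation are not
treated here.

\end{document}
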